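\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\up}[1]{\langle #1\rangle}

\title{A short proof of the nullity formulas for a class of skew-symmetric Toeplitz band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Evans, Greene and Van Veen determined the nullity $N(n,k)$ of the
skew-symmetric Toeplitz matrix of order $n$ whose top row consists of a zero,
then $k$ ones, then zeros. We give a short self-contained proof of their main
theorem, including its explicit lists of peaks and cycles. The proof rests on
one telescoping identity for fractional parts. It also shows that $N(n,k)$ is
the distance from $n$ to the nearest integer of the form
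$2(\fl{x}+\fl{2x}+\dots+\fl{kx})$ with $x$ real.
\end{abstract}

\section{Introduction}

Given integers $n>k\ge1$, form the $n\times n$ matrix $A(n,k)$ by placing $1$
on the $k$ diagonals just above the main diagonal, $-1$ on the $k$ diagonals
just below it, and $0$ elsewhere. Write $N(n,k)$ for its nullity. Thus
\[
A(4,2)=\left[\begin{array}{rrrr}
0&1&1&0\\
-1&0&1&1\\
-1&-1&0&1\\
0&-1&-1&0
\end{array}\right],\qquad N(4,2)=2.
\]

Evans, Greene and Van Veen \cite{EGV} computed all of these nullities. For
fixed $k$, the function $N(n,k)$ has period $k^2+k$ in $n$, and the line graph
through the points $(n,N(n,k))$ is a row of triangles. Their main result
\cite[Theorem 7.5]{EGV} locates every apex, and it lists the cycles of an
associated directed graph $G(n,k)$ at each one. Our purpose is to give a short
proof of that theorem, together with the triangular shape.

The proof in \cite{EGV}, which is the only earlier one known to us, first
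obtains the shape from twenty lemmas on the structure of $G(n,k)$. It then
checks the cycles with four more lemmas and a case analysis, and it excludes
other apexes by an identity for Euler's totient function. We take from
\cite{EGV} the graph, its relation to the nullity, the cycles, and the idea of
filling a period with triangles. The steps just listed are replaced by one
identity, Lemma 3.1, applied once at an irrational number and once at a
rational number. No result from the literature is assumed. In particular, we
do not need the general descriptions of Toeplitz nullity sequences in
\cite{HR,PW}. For a symmetric analogue of the problem, see \cite{EGV2}.

Section 2 gives a direct proof that $N(n,k)$ counts the cycles of $G(n,k)$.
In Section 3, we construct paths in these graphs by ranking the fractional
parts of $x,2x,\dots,kx$. The relevant value of $n$ is governed by
\begin{equation}\label{eq:Z}
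Z(x):=2\sum_{a=1}^{k}\fl{ax}.
\end{equation}
An irrational $x$ gives a path through every vertex of $G(Z(x),k)$, and so a
zero of the nullity. A reduced fraction $x=j/q$ with $q\le k$ gives
$\fl{k/q}$ cycles at the midpoint of the jump of $Z$ at $x$. Since the nullity
changes by at most $1$ at each step, these two facts force all of its values.
This is the main result, Theorem 4.2. Section 5 deduces the formula
\[
N(n,k)=\min_{x\in\mathbb{R}}|n-Z(x)|
\]
and lists the cycles of $G(n,k)$ for every $n$.

The permutation that sorts the fractional parts of $x,2x,\dots,kx$ was studied
by S\'os \cite{Sos}, and Sur\'anyi \cite{Sur} related it to Farey fractions;
see \cite{BKPT} for an exposition. Its inverse is known to satisfy a
recurrence modulo $k$; see Nagata and Takei \cite[Section 2]{NT}. Lemma 3.1 is
a close relative of that recurrence. The additional features we need are that
it identifies $n$ through $Z(x)$ and that it allows ties among the fractional
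parts.

\section{Null vectors and the graph $G(n,k)$}

Fix $k\ge1$ for the rest of the paper. Write $(\ell)_d$ for the remainder of
$\ell$ on division by $d$, so that $0\le(\ell)_d<d$. To each integer $i$
attach the directed edge
\begin{equation}\label{eq:edge}
e(i):\quad (i-1)_{k+1}\rightarrow (i)_k .
\end{equation}
For any integer $n$, the graph $G(n,k)$ of \cite[(2.2)]{EGV} has vertices
$0,1,\dots,k$ and the $k$ edges $e(i)$ with $n\le i<n+k$. These edges start at
distinct vertices, and they end at $0,1,\dots,k-1$, once each. Hence one
component of $G(n,k)$ is a path starting at $k$, possibly without edges, and
all the other components are cycles. A loop counts as a cycle.

The next result is \cite[Theorem 2.1]{EGV}. We prove it by the classical
device of treating a null vector as a solution of a recurrence with boundary
conditions (cf.\ \cite{T}).

\begin{thm}
For $n>k$, the graph $G(n,k)$ has exactly $N(n,k)$ cycles.
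\end{thm}

\begin{proof}
Consider sequences $(y_i)_{i\in\mathbb{Z}}$ satisfying
\begin{equation}\label{eq:rec}
y_{i+1}+\dots+y_{i+k}=y_{i-1}+\dots+y_{i-k}
\end{equation}
for all $i$. Any $2k$ consecutive terms may be chosen freely, and they
determine the rest. So the solutions with $y_{-k}=\dots=y_{-1}=0$ form a space
$W$ of dimension $k$. A vector $(y_0,\dots,y_{n-1})$ is a null vector of
$A(n,k)$ exactly when, padded with $k$ zeros on each side, it satisfies
\eqref{eq:rec} for $0\le i<n$. The padded vector then extends uniquely to a
member of $W$. Thus the nullspace is isomorphic to
\[
W_n:=\{y\in W: y_i=0 \mbox{ for } n\le i<n+k\}.
\]

Every sequence of period $k$ satisfies \eqref{eq:rec}, since each side is the
sum over a period. So does every sequence of period $k+1$, as one sees by
adding $y_i$ to both sides. For a function $p$ on the vertices, the sequence
\[
y_i:=p\bigl((i)_k\bigr)-p\bigl((i-1)_{k+1}\bigr)
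\]
is therefore a solution. It lies in $W$, because both remainders equal $i+k$
when $-k\le i<0$. Since $y_0=p(0)-p(k)$ and $y_i=p(i)-p(i-1)$ for $0<i<k$, the
kernel of the linear map $p\mapsto y$ consists of the constants. Its image has
dimension $k$, and so is all of $W$.

Finally, $y\in W_n$ if and only if $p$ is constant on each component of
$G(n,k)$. Hence $\dim W_n$ is one less than the number of components, and this
is the number of cycles.
\end{proof}

From now on, $N(n,k)$ denotes the number of cycles of $G(n,k)$ for every
integer $n$. By \eqref{eq:edge}, this extends the nullity with period $k^2+k$,
as in \cite{EGV}. To pass from $G(n,k)$ to $G(n+1,k)$, delete $e(n)$ and
insert $e(n+k)$. The deletion raises the number of components by $0$ or $1$,
and the insertion lowers it by $0$ or $1$. Therefore
\begin{equation}\label{eq:step}
|N(n+1,k)-N(n,k)|\le1.
\end{equation}

\section{Paths in $G(n,k)$ from the fractional parts $\{ax\}$}

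For real $z$, put
\[
\{z\}:=z-\fl{z}\in[0,1),\qquad \up{z}:=z-\ce{z}+1\in(0,1].
\]
These agree unless $z$ is an integer. Given a real number $x$, define for each
integer $r$ the two counts
\begin{align*}
v(r)&:=\#\bigl\{a\in[1,k]:\ \{ax\}<\up{rx}\bigr\},\\
u(r)&:=\#\bigl\{a\in[1,k]:\ \{ax\}>\{(k+1-r)x\}\bigr\},
\end{align*}
where $a$ always denotes an integer. The first count will supply the vertices
of a path, and the second the indices of its edges.

\begin{lem}
For every real $x$ and every integer $r$, the integer $i=Z(x)+u(r)$ satisfies
\[
i-1\equiv v(r-1)\pmod{k+1},\qquad i\equiv v(r)\pmod{k}.
\]
\end{lem}

\begin{proof}
Set
\[
L(r):=\sum_{a=1}^k\bigl(\fl{ax}+\ce{(r-a)x}\bigr),
\]
and write $\alpha(r):=\ce{rx}-1$ and $\beta:=\fl{(k+1-r)x}$. For $-1<z\le1$,
the ceiling $\ce{z}$ is $1$ if $z>0$ and $0$ otherwise. Consequently
\begin{align}
v(r)&=\sum_{a=1}^k\bigl\lceil \up{rx}-\{ax\}\bigr\rceil
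      =L(r)-k\alpha(r),\label{eq:v}\\
u(r)&=\sum_{a=1}^k\bigl\lceil \{ax\}-\{(k+1-r)x\}\bigr\rceil
      =L(r)-Z(x)+k\beta.\label{eq:u}
\end{align}
For the last equality, write the summand as
$\ce{(r+a-k-1)x}-\fl{ax}+\beta$, and replace $a$ by $k+1-a$ in the sum of the
ceilings. Thus $i=L(r)+k\beta\equiv v(r)\pmod k$.

The difference $L(r)-L(r-1)$ telescopes to
\[
\ce{(r-1)x}-\ce{(r-1-k)x}=\alpha(r-1)+1+\beta .
\]
Using \eqref{eq:v} at $r-1$, we obtain
\[
i-1-v(r-1)=(k+1)\bigl(\alpha(r-1)+\beta\bigr).\qedhere
\]
\end{proof}

\begin{lem}
For every real $x$, we have $N(Z(x),k)=0$.
\end{lem}

\begin{proof}
A sufficiently small increase in $x$ does not change $Z(x)$, so we may take
$x$ irrational. The numbers $\{x\},\dots,\{kx\}$ are then distinct and
nonzero. Hence $v(1),\dots,v(k)$ and $u(1),\dots,u(k)$ are both permutations
of $0,\dots,k-1$, while $v(0)=k$. For $1\le r\le k$, the edge $e(Z(x)+u(r))$
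therefore belongs to $G(Z(x),k)$, and by Lemma 3.1 it is
$v(r-1)\rightarrow v(r)$. These edges form a path through all the vertices, so
there is no cycle.
\end{proof}

\begin{lem}
Let $x=j/q$ be in lowest terms with $1\le q\le k$, and let $f=\fl{k/q}$. Then
$G(Z(x)-f,k)$ contains the $f$ disjoint cycles of length $q$
\begin{equation}\label{eq:C}
C_w:\quad v(0)-w\rightarrow v(1)-w\rightarrow\dots\rightarrow v(q)-w,
\qquad 1\le w\le f.
\end{equation}
\end{lem}

\begin{proof}
There are $f$ values of $a\in[1,k]$ with $\{ax\}=0$. They are counted by every
$v(r)$ and by no $u(r)$, so
\[
f\le v(r)\le k,\qquad 0\le u(r)\le k-f.
\]
Thus all the numbers in \eqref{eq:C} lie in $[0,k-1]$. By Lemma 3.1, the
$r$-th arrow of $C_w$ is the edge $e(i)$ with $i=Z(x)+u(r)-w$. This index
satisfies
\begin{equation}\label{eq:range}
Z(x)-w\le i\le Z(x)-f+k-w.
\end{equation}
As $1\le w\le f$, the edge belongs to $G(Z(x)-f,k)$. Also $C_w$ closes up,
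since $v(0)=v(q)=k$.

For $0\le r<q$, the numbers $\up{rx}$ are $1/q,2/q,\dots,1$ in some order.
Each of $1/q,\dots,(q-1)/q$ equals $\{ax\}$ for at least $f$ values of
$a\in[1,k]$. So any two of $v(0),\dots,v(q-1)$ differ by at least $f$, and the
$fq$ vertices $v(r)-w$ with $0\le r<q$ and $1\le w\le f$ are distinct.
\end{proof}

\section{The peaks of $N(n,k)$}

We state the theorem in the notation of \cite[Section 7]{EGV}. Let
$1\le j\le q\le k$ with $\gcd(j,q)=1$. Write $k=fq+m$ with $0\le m<q$, put
$M=m+1$, and define
\begin{align*}
s&:=\#\{a\in[1,m]:(aj)_q\le(Mj)_q\},\\
t(r)&:=\#\{a\in[0,m]:(aj)_q<(rj)_q\},\\
\eta=\eta(q,j)&:=k\fl{(k+1)j/q}-k+(Mj)_qf+s.
\end{align*}
For $1\le w\le f$, let $c(0)=c(q):=k-w$ and
\[
c(r):=-1-w+(rj)_qf+t(r),\qquad 0<r<q.
\]
The following lemma translates this notation into ours.

\begin{lem}
With $x=j/q$, we have $\eta=Z(x)-f$, and $c(r)=v(r)-w$ for $0\le r\le q$.
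\end{lem}

\begin{proof}
Split $[1,k]$ into $[1,m]$ and $f$ complete residue systems modulo $q$. Since
$k+1\equiv M\pmod q$, this gives
\[
k-u(0)=s+\bigl((Mj)_q+1\bigr)f,\qquad
v(r)=t(r)-1+(rj)_qf\quad(0<r<q).
\]
The second formula, with $v(0)=v(q)=k$, shows that $c(r)=v(r)-w$. As $L(0)=0$,
the case $r=0$ of \eqref{eq:u} reads $Z(x)=k\fl{(k+1)x}-u(0)$. By the first
formula, this equals $\eta+f$.
\end{proof}

We can now prove \cite[Theorem 7.5]{EGV} and, at the same time, the triangular
shape found in \cite[Section 6]{EGV}.

\begin{thm}
Let $j/q$ range over the reduced fractions with $1\le j\le q\le k$, and for
each of them write $f=\fl{k/q}$ and $\eta=\eta(q,j)$.

(A) We have $N(n,k)=f-|n-\eta|$ whenever $|n-\eta|\le f$.

(B) The graph $G(\eta,k)$ has exactly $f$ cycles. They have length $q$ and are
\[
c(0)\rightarrow c(1)\rightarrow\dots\rightarrow c(q),\qquad 1\le w\le f.
\]

(C) Taken in increasing order of $j/q$, the intervals $[\eta-f,\eta+f]$ lie
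end to end and fill $[0,k^2+k]$.

\noindent
In particular, the points $(\eta(q,j),\fl{k/q})$ are distinct, and they are
precisely the local peaks of the line graph through the points $(n,N(n,k))$,
$0\le n\le k^2+k$.
\end{thm}

\begin{proof}
By \eqref{eq:Z}, $Z$ is a nondecreasing right-continuous step function with
$Z(0)=0$ and $Z(1)=k^2+k$. The term $\fl{ax}$ jumps by $1$ exactly where $ax$
is an integer. So the jumps of $Z$ in $(0,1]$ occur at our fractions $j/q$,
and the jump at $j/q$ has size $2f$. By Lemma 4.1, it goes from $\eta-f$ to
$\eta+f$. This proves (C).

Both $\eta-f$ and $\eta+f$ are values of $Z$, so $N(\eta\pm f,k)=0$ by
Lemma 3.2. Also $N(\eta,k)\ge f$ by Lemma 3.3. Let $|n-\eta|\le f$. Applying
\eqref{eq:step} from the nearer of $\eta\pm f$ gives $N(n,k)\le f-|n-\eta|$,
and applying it from $\eta$ gives the reverse inequality. This proves (A).

In particular $N(\eta,k)=f$, so the cycles of Lemma 3.3 are the only cycles of
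$G(\eta,k)$. Lemma 4.1 puts them in the form (B). The last assertion follows
from (A) and (C).
\end{proof}

For example, when $k=6$, each apex is found from the previous one by adding
the two heights:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccccc}
j/q&\frac16&\frac15&\frac14&\frac13&\frac25&\frac12&\frac35&\frac23&\frac34&\frac45&\frac56&\frac11\\ \hline
f&1&1&1&2&1&3&1&2&1&1&1&6\\
\eta&1&3&5&8&11&15&19&22&25&27&29&36
\end{array}
\]

\section{Applications to $N(n,k)$ and $G(n,k)$ for general $n$}

The first application expresses all the nullities by a single formula.

\begin{thm}
For every integer $n$,
\[
N(n,k)=\min_{x\in\mathbb{R}}\Bigl|\,n-2\sum_{a=1}^k\fl{ax}\Bigr|.
\]
In particular, for $n>k$, the matrix $A(n,k)$ is nonsingular if and only if
$n=Z(x)$ for some real $x$.
\end{thm}

\begin{proof}
Since $Z(x+1)=Z(x)+k^2+k$, both sides have period $k^2+k$ in $n$. We may
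therefore assume that $n$ lies in one of the intervals $[\eta-f,\eta+f]$ of
Theorem 4.2. Its endpoints are consecutive values of $Z$, so the minimum is
$f-|n-\eta|=N(n,k)$.
\end{proof}

The second application lists the cycles at every $n$. It contains
\cite[Theorem 3.9]{EGV}, which states that the cycles of any one graph
$G(n,k)$ are consecutive translates of a single cycle.

\begin{thm}
In the notation of Theorem 4.2, let $|n-\eta|\le f$ and $x=j/q$. The cycles of
$G(n,k)$ are exactly those $C_w$ in \eqref{eq:C} for which
\[
\max(0,\eta-n)<w\le f+\min(0,\eta-n).
\]
\end{thm}

\begin{proof}
Since $Z(x)=\eta+f$, the bounds \eqref{eq:range} show that for these $w$,
every edge $e(i)$ of $C_w$ has $n\le i<n+k$. This gives $f-|n-\eta|$ cycles of
$G(n,k)$, and by Theorem 4.2 there are no others.
\end{proof}

For example, take $k=8$ and $x=1/3$. Then $Z(x)=18$, $f=2$, $\eta=16$, and
$v(0),v(1),v(2)$ are $8,2,5$. Thus
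\[
C_1:\ 7\rightarrow1\rightarrow4\rightarrow7,\qquad
C_2:\ 6\rightarrow0\rightarrow3\rightarrow6.
\]
The graph $G(16,8)$ has both cycles, $G(15,8)$ has only $C_2$, $G(17,8)$ has
only $C_1$, and $G(14,8)$ and $G(18,8)$ have none.

\end{document}
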